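# Semistable Abelian Varieties over $\mathbb{Z}[\frac16]$ and $\mathbb{Z}[\frac1{10}]$ via 2-Torsion

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short proof of Calegari's theorem that a semistable Abelian variety over $\mathbb{Q}$ with good reduction outside $6$, or outside $10$, is zero. The proof works with the Tate module at the bad prime $2$. It treats both cases at once and does not assume the GRH.

## 1 Introduction.

Fontaine [8] and, independently, Abrashkin showed that a non-zero Abelian variety over $\mathbb{Q}$ must have bad reduction somewhere. Fontaine's argument rests on a local ramification bound, of which we need one case ([8], Théorème A). We use Serre's upper numbering, which is Fontaine's lowered by $1$.

**Theorem 1.1 (Fontaine)** *Let $\mathcal{O}$ be the ring of integers of a finite unramified extension of $\mathbb{Q}_2$, and let $H/\mathcal{O}$ be a finite flat commutative group scheme killed by $2$. For $u>1$, the ramification group $\mathcal{I}_2^u$ acts trivially on $H(\overline{\mathbb{Q}}_2)$.*

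The method extends to semistable varieties by way of the following result ([9], Proposition 3.5).

**Theorem 1.2 (Grothendieck)** *If $A/\mathbb{Q}$ is semistable at $p$ and $\ell\neq p$ is prime, then $(\sigma-1)^2$ kills $A[\ell]$ for every $\sigma$ in an inertia group at $p$.*

Brumer and Kramer [2] ruled out non-zero semistable Abelian varieties with good reduction outside $N$ for $N=2,3,5,7$, and Schoof [15] did so for these values and for $N=13$. Calegari [4] settled $N=6$ and $N=10$ under the GRH. These two cases also follow from Mestre's bound on conductors [11], if one grants the standard conjectures on $L(A,s)$. The recent survey [5] lists both of these works as conditional.

The arguments of [2], [4] and [15] study the $\ell$-torsion for a prime $\ell$ of good reduction. Calegari takes $\ell=5$ for $N=6$ and $\ell=3$ for $N=10$. His bounds for the root discriminant, about $31.3$ and $24.1$, lie beyond the reach of the unconditional estimates. He controls the division fields by group theory and machine computation of ray class groups. He then follows component groups along chains of isogenies, using Faltings' finiteness theorem and Schoof's results on extensions of group schemes.

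We take $\ell=2$, although $A$ may have bad reduction there. This has two advantages. First, bad semistable reduction at $2$ adds nothing worse than $\sqrt2$ to the ramification allowed by Theorem 1.1. The root discriminant stays below $12.65$, and the degree bounds alone force $\mathbb{Q}(A[2])$ to be a $2$-extension. Second, the entire tower $\mathbb{Q}(A[2^\infty])$ then has just one prime above $2$. A quotient of the Tate module that is unramified at $2$ is therefore a global quotient, and it gives $A$ infinitely many points over a finite field. No isogenies over $\mathbb{Q}$, extension groups or ray class groups are needed.

Several ingredients are borrowed. Using a unique prime above a bad prime to turn local modules into global ones is an idea of Brumer and Kramer [2]. The maximal subgroup argument in Lemma 2.1 is standard for pro-$2$ extensions, and they use it for everywhere good reduction in [3], §2. Enlarging the division field by radicals follows Schoof [15] and Calegari [4]. The splitting of periods in Lemma 3.2 is Raynaud's decomposition of a $1$-motive [14]. For elliptic curves, the use of $2$-division fields at small even conductor goes back to Ogg [12].

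### 1.1 Notation.

Fix an embedding $\overline{\mathbb{Q}}\hookrightarrow\overline{\mathbb{Q}}_2$. Let $\mathcal{D}_2=\mathrm{Gal}(\overline{\mathbb{Q}}_2/\mathbb{Q}_2)$, with inertia group $\mathcal{I}_2$ and upper ramification groups $\mathcal{I}_2^u$ for $u\geq0$ ([16], Chapter IV). The groups $\mathcal{I}_2^u$ do not change when $\mathbb{Q}_2$ is replaced by a finite unramified extension. We write $\mathbb{T}_2(A)$ for the Tate module, and $V=\mathbb{T}_2(A)\otimes\mathbb{Q}_2$. A *$2$-extension* is a Galois extension of $2$-power degree. The root discriminant of a number field $L$ is $\delta_L$. "Unramified outside" refers to finite primes only.

## 2 Local Considerations.

### 2.1 Preliminaries.

We use the generalization of Tate's uniformization to semistable Abelian varieties. See [1], §1, [7], Chapters II and III, or [14], §4.

**Theorem 2.1 (Raynaud)** *Let $A/\mathbb{Q}_2$ be a semistable Abelian variety. There exist a finite unramified extension $k/\mathbb{Q}_2$ with ring of integers $\mathcal{O}$, an extension of commutative group schemes*
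$$0\longrightarrow\mathbb{G}_m^t\longrightarrow G\longrightarrow B\longrightarrow0$$
*over $\mathcal{O}$ with $B$ an Abelian scheme, and a subgroup $Y\simeq\mathbb{Z}^t$ of $G(k)$, such that*
$$A(\overline{\mathbb{Q}}_2)\simeq G(\overline{\mathbb{Q}}_2)/Y$$
*as $\mathrm{Gal}(\overline{\mathbb{Q}}_2/k)$-modules. One has $t=0$ if and only if $A$ has good reduction.*

Multiplication by $2$ is finite, flat and surjective on $G$, because it is so on $\mathbb{G}_m^t$ and on $B$.

### 2.2 Results.

Our aim is the following unconditional form of the two main theorems of [4].

**Theorem 2.2** *Let $p=3$ or $5$. Every semistable Abelian variety $A/\mathbb{Q}$ with good reduction outside $2$ and $p$ is zero.*

It follows at once from the next two statements.

**Theorem 2.3** *If $p$ and $A$ are as in Theorem 2.2, then $\mathbb{Q}(A[2])$ is a $2$-extension of $\mathbb{Q}$.*

**Theorem 2.4** *Let $p\equiv\pm3 \pmod 8$ be prime. Let $A/\mathbb{Q}$ be an Abelian variety that is semistable at $2$ and has good reduction outside $2$ and $p$. If $\mathbb{Q}(A[2])$ is a $2$-extension of $\mathbb{Q}$, then $A=0$.*

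**Remark.** Theorem 2.2 covers $N=1,2,3,5,6,10$, and [15] covers $N=7,13$. For every other squarefree $N$, the Jacobian $J_0(N)$ is non-zero, semistable, and has good reduction outside $N$. So the classification of squarefree $N$ stated in [4] holds without the GRH.

Theorem 2.3 is proved in section 3. For the rest of this section, suppose that $A\neq0$ satisfies the hypotheses of Theorem 2.4.

### 2.3 A Unique Prime above $2$.

**Lemma 2.1** *$V$ has no non-zero quotient on which $\mathcal{I}_2$ acts trivially.*

**Proof.** Let $\Omega=\mathbb{Q}(A[2^\infty])$ and $\Gamma=\mathrm{Gal}(\Omega/\mathbb{Q})$. The field $\Omega$ is unramified outside $2p$. The group $\Gamma$ is pro-$2$, since its image in $\mathrm{Aut}(A[2])$ is a $2$-group and the kernel of $\mathrm{Aut}(\mathbb{T}_2(A))\to\mathrm{Aut}(A[2])$ is pro-$2$. Let $I\subseteq D\subseteq\Gamma$ be the images of $\mathcal{I}_2$ and $\mathcal{D}_2$.

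We claim that $D=\Gamma$. A proper closed subgroup of a pro-$2$ group lies in an open subgroup of index $2$. So if $D\ne\Gamma$, then $2$ splits in some quadratic subfield $\mathbb{Q}(\sqrt d)$ of $\Omega$, where
$$d\in\{-1,\ \pm2,\ \pm p,\ \pm2p\}.$$
This requires $d\equiv1\pmod 8$, which holds for none of these values.

Hence $I$ is normal in $\Gamma$, and $\Gamma/I$ is procyclic. The fixed field of $I$ is thus an Abelian pro-$2$ extension of $\mathbb{Q}$ unramified outside $p$. By the Kronecker–Weber theorem it lies in $\mathbb{Q}(\zeta_p)$.

Let $W$ be the largest quotient of $V$ on which $I$ acts trivially. Since $I$ is normal, $W$ is a quotient of $V$ as a $\Gamma$-module. Choose a prime $q\equiv1\pmod p$; for $p=3$ or $5$, one may take $q=31$. A Frobenius element at $q$ fixes $\zeta_p$, so it lies in $I$ and acts trivially on $W$. If $W\neq0$, this element has the eigenvalue $1$ on $V$, and so fixes a non-zero vector of $\mathbb{T}_2(A)$. The reduction of $A$ modulo $q$ then has $\mathbb{F}_q$-points of arbitrarily large order, which is absurd. $\square$

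It remains to exhibit such a quotient, which is a purely local matter.

### 2.4 $A$ has Bad Reduction at $2$.

Here $t>0$ in Theorem 2.1. A point of $A[2^n]$ is represented by some $x\in G(\overline{\mathbb{Q}}_2)$ with $2^nx\in Y$. Sending it to the class of $2^nx$ defines a homomorphism $A[2^n]\to Y/2^nY$, which is onto because $G(\overline{\mathbb{Q}}_2)$ is $2$-divisible. In the limit we obtain a $\mathrm{Gal}(\overline{\mathbb{Q}}_2/k)$-equivariant surjection
$$V\longrightarrow Y\otimes\mathbb{Q}_2\neq0.$$
Since $Y\subseteq G(k)$ and $k$ is unramified, $\mathcal{I}_2$ acts trivially on the target. This contradicts Lemma 2.1.

### 2.5 $A$ has Good Reduction at $2$.

Let $\mathcal{A}/\mathbb{Z}_2$ be the Abelian scheme extending $A$, and $\overline{A}$ its special fibre. A $2$-group acting on a non-zero $\mathbb{F}_2$-vector space fixes a non-zero vector, so $A$ has a rational point of order $2$. The closure in $\mathcal{A}$ of the subgroup it generates is finite flat of order $2$ over $\mathbb{Z}_2$. By Tate–Oort [17], it is $\mathbb{Z}/2\mathbb{Z}$ or $\mu_2$.

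In the first case $\overline{A}$ has positive $2$-rank. In the second case, Cartier duality shows that the dual of $\overline{A}$ has positive $2$-rank. So does $\overline{A}$, since it is isogenous to its dual. In both cases the Tate module of $\overline{A}(\overline{\mathbb{F}}_2)$ is non-zero.

Each $\mathcal{A}[2^n]$ is finite and flat, so reduction maps $A[2^n](\overline{\mathbb{Q}}_2)$ onto $\overline{A}[2^n](\overline{\mathbb{F}}_2)$. In the limit we obtain a $\mathcal{D}_2$-equivariant surjection
$$V\longrightarrow\mathbb{T}_2(\overline{A}(\overline{\mathbb{F}}_2))\otimes\mathbb{Q}_2\neq0,$$
and $\mathcal{I}_2$ acts trivially on the target. This again contradicts Lemma 2.1, and Theorem 2.4 is proved. $\square$

**Remark.** The congruence on $p$ cannot be dropped. The semistable elliptic curve $X_0(14)$ has a rational point of order $2$, so its $2$-division field is a $2$-extension. Lemma 2.1 fails for it because $-7\equiv1\pmod 8$.

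## 3 The $2$-Division Field.

We now prove Theorem 2.3. Let $p$ and $A$ be as in that theorem, and put
$$K=\mathbb{Q}(\sqrt{-1},\sqrt2,\sqrt p),\qquad L=K(A[2]).$$
The field $L$ is Galois over $\mathbb{Q}$, totally imaginary, and unramified outside $2p$. Its degree $n$ is divisible by $[K:\mathbb{Q}]=8$. It suffices to show that $n$ is a power of $2$.

We use two entries from the unconditional tables of Diaz y Diaz [6], which were obtained by the method of Odlyzko, Serre and Poitou [13].

**Theorem 3.1** *A totally imaginary number field has root discriminant greater than $10.6$ if its degree is at least $24$, and greater than $12.9$ if its degree is at least $40$.*

### 3.1 Ramification at $2$.

Let $k$, $\mathcal{O}$, $G$ and $Y$ be as in Theorem 2.1. Fix $u>1$.

**Lemma 3.1** *If $x\in G(\overline{\mathbb{Q}}_2)$ and $2x\in G(\mathcal{O})$, then $\mathcal{I}_2^u$ fixes $x$.*

**Proof.** Put $g=2x$. We imitate the construction of Katz and Mazur ([10], §8.7) for $\mathbb{G}_m$. Let $H$ be the disjoint union of the fibres of $[2]:G\to G$ over $0$ and over $g$. It is finite and flat over $\mathcal{O}$. Write its points as pairs $(z,i)$ with $i\in\{0,1\}$ and $2z=ig$. Add pairs coordinatewise, except that
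$$(z,1)+(z',1)=(z+z'-g,\,0).$$
This identifies $H$ with the $2$-torsion in $(G\times\mathbb{Z})/\langle(g,2)\rangle$, so $H$ is a commutative group scheme killed by $2$. Now apply Theorem 1.1 to the point $(x,1)$. $\square$

**Lemma 3.2** *If $\sigma\in\mathcal{I}_2^u$ fixes $\sqrt2$, then $\sigma$ acts trivially on $L$.*

**Proof.** The argument of Lemma 3.1, with $\mathbb{G}_m$ in place of $G$, shows that $\sigma$ fixes the square roots of the units $-1$ and $p$. So $\sigma$ is trivial on $K$.

Represent a point of $A[2]$ by $x\in G(\overline{\mathbb{Q}}_2)$ with $2x\in Y\subseteq G(k)$. We have $B(k)=B(\mathcal{O})$ by properness. The map $G(\mathcal{O})\to B(\mathcal{O})$ is onto, because $\mathbb{G}_m^t$-torsors over a local ring are trivial. Finally $k^*=\mathcal{O}^*\times2^{\mathbb{Z}}$, because $k$ is unramified. We may therefore write
$$2x=g+\tau,\qquad g\in G(\mathcal{O}),\qquad\tau=(2^{a_1},\dots,2^{a_t})\in\mathbb{G}_m^t(k),$$
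with $a_i\in\mathbb{Z}$. The point $\tau'=(\sqrt2^{\,a_1},\dots,\sqrt2^{\,a_t})$ is fixed by $\sigma$, and $2(x-\tau')=g$ in $G$. By Lemma 3.1, $\sigma$ fixes $x-\tau'$. Hence it fixes $x$. $\square$

### 3.2 The Degree of $L$.

**Lemma 3.3** *Let $e$ be the ramification index of $2$ in $L$, and let $w$ be the largest power of $2$ dividing $e$. Then*
$$\delta_L\leq2^{\,5/2-1/e-1/w}\sqrt p.$$

**Proof.** Let $\sigma$ lie in an inertia group at $p$ in $\mathrm{Gal}(L/\mathbb{Q})$. By Theorem 1.2, $\sigma^2-1=(\sigma-1)^2=0$ on $A[2]$, and $\sigma^2$ is also trivial on $K$. So this inertia group has exponent dividing $2$. As $p$ is odd, it is tame, hence cyclic of order at most $2$. The exponent of $p$ in $\delta_L$ is therefore at most $1/2$.

Let $D\subseteq\mathrm{Gal}(L/\mathbb{Q})$ be the decomposition group at $2$, with ramification groups $D_i$ and $D^u$ in the lower and upper numbering. By Hilbert's formula for the different ([16], Chapter IV, Proposition 4), the exponent of $2$ in $\delta_L$ is
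$$\frac1e\sum_{i\geq0}\bigl(|D_i|-1\bigr)=\int_{-1}^{\infty}\Bigl(1-\frac1{|D^u|}\Bigr)du.$$
The equality is Herbrand's change of variable $u=\varphi(s)$, for which $du=(|D_{\lceil s\rceil}|/e)\,ds$.

For $-1<u\leq0$, the group $D^u$ has order $e$. For $0<u\leq1$, it lies in the wild inertia group, which has order $w$. For $u>1$, Lemma 3.2 shows that restriction maps $D^u$ injectively to $\mathrm{Gal}(\mathbb{Q}_2(\sqrt2)/\mathbb{Q}_2)^u$. Since $\mathbb{Q}_2(\sqrt2)$ has discriminant $2^3$, this last group has order $2$ for $u\leq2$ and is trivial for $u>2$. The integral is thus at most
$$\Bigl(1-\frac1e\Bigr)+\Bigl(1-\frac1w\Bigr)+\frac12.\qquad\square$$

**Proof of Theorem 2.3.** Lemma 3.3 gives
$$\delta_L<2^{5/2}\sqrt5=\sqrt{160}<12.9,$$
so $n<40$ by Theorem 3.1. Since $8\mid n$, either $n$ is a power of $2$ or $n=24$.

Suppose that $n=24$. The field $L$ contains $\mathbb{Q}(\sqrt{-3})$ or $\mathbb{Q}(\sqrt5)$, and $2$ is inert in both. So the residue degree of $2$ in $L$ is even, whence $e\mid12$ and $w\leq4$. Now Lemma 3.3 gives
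$$\delta_L\leq2^{\,5/2-1/12-1/4}\sqrt5=2^{13/6}\sqrt5<10.1,$$
contrary to Theorem 3.1. Thus $n$ is a power of $2$. $\square$

Together with Theorem 2.4, this proves Theorem 2.2.
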